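\documentclass[abstract=false]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sub}[theorem]{}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\An}{\mathcal S}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Cond}{\mathrm{Cond}}
\newcommand{\Prof}{\mathcal P}
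\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\Si}{\mathbb S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\ul}[1]{\underline{#1}}

\title{\(\infty\)-categories as condensed anima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\noindent\textbf{\textsf{Abstract.}}
We prove that \(\infty\)-categories form a full subcategory of condensed anima, and that a locally coherent \(\infty\)-topos is recovered, up to Postnikov completion, from the condensed \(\infty\)-groupoid of its points. Both results come from a directed univalence theorem for the Sierpi\'nski space.
\end{abstract}
\tableofcontents

\section*{Introduction}

Directed univalence says that the directed paths in a universe are the maps between the objects it classifies. Cisinski and Nguyen \cite{CN} prove it for the universal coCartesian fibration and show that it amounts to straightening. They propose it as a basis for \(\infty\)-category theory in other contexts, condensed mathematics among them. It has since been established for left fibrations in simplicial objects of any \(\infty\)-topos \cite{CRS}, in simplicial type theory \cite{GWB}, and in synthetic category theory \cite{SW}. In all these settings the direction is an input: one adds a simplicial variable, or one starts from axioms for a directed interval.

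We show that in condensed mathematics nothing has to be added. Condensed anima are sheaves of \(\infty\)-\emph{groupoids} on profinite sets, so that no non-invertible morphism occurs in their values. Nevertheless, there is a fully faithful functor
\[
\Cat\longrightarrow\Cond,\qquad A\longmapsto\ul A
\]
from \(\infty\)-categories to condensed anima, and even to light condensed anima. Its image consists of the condensed anima that we call Alexandrov, just as posets are the Alexandrov \(T_0\)-spaces (Theorem~\ref{thm:cat}). It preserves finite limits, sends the arrow \([1]\) to the Sierpi\'nski space \(\Si\), and identifies left fibrations with \'etale maps.

The reason is that directed univalence already holds there. Let \(\mathsf U\) and \(\mathsf Q\) be the condensed anima whose values at a profinite set \(S\) are the \(\infty\)-groupoids of sheaves of anima and of sheaves of \(\infty\)-categories on \(S\). We prove that \(\mathsf U^{\Si}\) and \(\mathsf Q^{\Si}\) classify arbitrary morphisms of sheaves. The same holds for the condensed anima \(\pt(\X)\) of points of any \(\infty\)-topos \(\X\) (Theorem~\ref{thm:dua}). It follows that every map \(\pt(\X)\to\pt(\Y)\) extends uniquely to a fully coherent functor (Theorem~\ref{thm:auto}). This has consequences in which no condensed object appears. For instance, a construction on modules over commutative rings that is defined only on isomorphisms, and commutes with base change, is automatically a functor (Corollary~\ref{cor:rings}).

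The last section extends the embedding to \(\infty\)-topoi, and uses profinite sets of all sizes. If \(\X\) is the \(\infty\)-topos of sheaves on a site with finite covers, then the \'etale sheaves on \(\pt(\X)\) form the Postnikov completion of \(\X\) (Theorem~\ref{thm:topos}). Hence \(\pt\) is fully faithful on these Postnikov completions. In particular, ordinary coherent topoi, with all geometric morphisms, form a full subcategory of condensed groupoids.

The closest earlier work is that of Barton and Commelin \cite{BC}. They announced directed univalence for the universe of \'etale condensed \emph{sets}, and the idea of reading a condensed set as a directed type is theirs. Makkai \cite{Mak} and Lurie \cite{Ultra} recover a coherent \(1\)-topos from its category of points with its ultrastructure; see \cite{Sa,vGMT} for topoi with enough points. Condensed \(\infty\)-categories of points and their relation to exodromy are studied in \cite{BGH,Hpts,vDdB,MY}. In this line of work the non-invertible morphisms of points are part of the data. One half of the proof of Theorem~\ref{thm:topos} is a reconstruction of that kind, and it borrows from \cite{Ultra} the category of pairs formed by a profinite set and a model. The main new assertion is that the non-invertible morphisms can be forgotten. Groupoids of points appear in Makkai's duality for Boolean theories \cite{Mak2}, and in the description of topoi as stacks on locales \cite{Bu}, where \(\Si\) is one of the test objects. Finally, Ayala, Francis and Rozenblyum \cite{AFR} embed \(\infty\)-categories into sheaves on stratified spaces. Our use of the real interval is a form of the exit path argument that underlies their work and \cite[Appendix~A]{HA}.

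We use ordinary higher category theory freely, including straightening, of which we do not claim a new proof. The topological inputs are proper base change and Haine's descent theorem \cite{Hdesc}.

\section{Reminder on sheaves over profinite sets}

\begin{sub}\label{conventions}
We fix two universes, small and large. We write \(\An\) and \(\Cat\) for the \(\infty\)-categories of small anima and of small \(\infty\)-categories, and \(E^\simeq\) for the core of \(E\). Let \(\Prof\) be either the category of profinite sets of weight less than a fixed small uncountable cardinal \(\kappa\), or the category of all small profinite sets. The case \(\kappa=\aleph_1\) is the \emph{light} case. The second choice is the \emph{pyknotic} case \cite{BH}; there we let \(\kappa\) be the size of the small universe. Either choice is allowed until Section~\ref{sec:topoi}.

A \emph{condensed anima}, or \emph{condensed \(\infty\)-category}, is a hypersheaf of large anima, or of large \(\infty\)-categories, on \(\Prof\), for finite jointly surjective covers. Condensed anima form the \(\infty\)-category \(\Cond\). Every topological space defines one. A cutoff is needed for this, because we use spaces that are not \(T_1\); see \cite[Lecture~II]{Sch}. For condensed \(\infty\)-categories \(E\) and \(E'\), we write \(\Nat(E,E')\) for the \(\infty\)-category of natural transformations, which we call \emph{condensed functors}.
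\end{sub}

\begin{sub}\label{profinite}
Let \(S\) be profinite, and let \(\mathrm{Fin}_S\subset\Prof_{/S}\) consist of the finite disjoint unions of clopen subsets of \(S\). The \(\infty\)-topos \(\Sh(S)\) is the \(\infty\)-category of presheaves on \(\mathrm{Fin}_S\) that take finite sums to products. It is Postnikov complete, and its stalk functors are jointly conservative. If \(S=\lim S_\alpha\) is a cofiltered limit, with projections \(p_\alpha\), then \(\mathrm{Fin}_S=\colim\mathrm{Fin}_{S_\alpha}\). Hence \(\Sh(S)=\colim\Sh(S_\alpha)\) among presentable \(\infty\)-categories, and a compatible direct system of sheaves \(G_\alpha\in\Sh(S_\alpha)\) satisfies
\begin{equation}\label{continuity}
\Gamma(S,\colim p_\alpha^*G_\alpha)\simeq\colim\Gamma(S_\alpha,G_\alpha).
\end{equation}
We write \(\X^{\post}=\lim_n\X_{\le n}\) for the Postnikov completion of an \(\infty\)-topos \(\X\).
\end{sub}

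\begin{theorem}\label{descent}
The functor \(K\mapsto\Sh(K)^{\post}\) is a hypersheaf on compact Hausdorff spaces, for finite jointly surjective covers.
\end{theorem}
\begin{proof}
See the main theorem of \cite{Hdesc}.
\end{proof}

\begin{sub}
In particular \(\Sh\) is a condensed \(\infty\)-category. We extend any condensed \(\infty\)-category \(E\) to condensed anima by \(E(Z)=\lim_{S\to Z}E(S)\). The extension takes colimits to limits. Small colimits and finite limits in \(\Sh(Z)\) are computed termwise, and the stalks at the points \(z\in Z(*)\) are jointly conservative.

Let \(I\) be the real interval \([0,1]\). For \(S\in\Prof\), the two meanings of \(\Sh(S\times I)\) agree. Indeed, \(S\times I\) is covered by \(S\times2^{\mathbb N}\), with \v Cech nerve in \(\Prof\), so that Theorem~\ref{descent} applies. Moreover it has a basis of paracompact open sets of covering dimension at most one, so that its \(\infty\)-topos is Postnikov complete \cite[7.2.1.10, 7.2.3.6]{HTT}.
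\end{sub}

\begin{lemma}\label{total}
\begin{enumerate}
\item The functor \(\Sh(S)\to\Fun((\Prof_{/S})^{\op},\An)\) that sends \(G\) to \(T\mapsto\Gamma(T,G|_T)\) is fully faithful.
\item Let \(E\) be a condensed \(\infty\)-category and \(\int E\to\Prof^{\op}\) the associated coCartesian fibration. The functor
\[
\Nat(E,\Sh)\to\Fun({\textstyle\int}E,\An),\qquad F\mapsto\widetilde F,\qquad
\widetilde F(S,M)=\Gamma(S,F(M)),
\]
is fully faithful.
\end{enumerate}
\end{lemma}
\begin{proof}
An object \(T\) of \(\Prof_{/S}\) is the cofiltered limit of the objects of \(\mathrm{Fin}_S\) under it. By \eqref{continuity}, the first functor is therefore left Kan extension from the full subcategory \(\mathrm{Fin}_S\). For the second, recall that \(\int E\) is the colimit of \(E\) weighted by \(S\mapsto(\Prof_{/S})^{\op}\) \cite[\S7]{GHN}. This means that
\[
\Fun({\textstyle\int}E,\An)\simeq\Nat\bigl(E,\ S\mapsto\Fun((\Prof_{/S})^{\op},\An)\bigr).
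\]
The functor \(F\mapsto\widetilde F\) is composition with the fully faithful functors of the first assertion.
\end{proof}

\begin{sub}\label{recognition}
We will twice use the following criterion. Let \(e\colon\X\to\Y\) preserve small colimits, where \(\X\) is presentable and generated under colimits by a class \(\mathcal G\). Suppose that the functors \(\Map(eG,-)\), for \(G\in\mathcal G\), have small values and are jointly conservative. Suppose also that \(\Map(G,H)\to\Map(eG,eH)\) is invertible for all \(G\in\mathcal G\) and \(H\in\X\). Then \(e\) is an equivalence. Indeed, these assumptions say that \(e\) has a conservative right adjoint and an invertible unit.
\end{sub}

\begin{definition}
Let \(\X\) be an \(\infty\)-topos. We write \(\Pt(\X)\) for the condensed \(\infty\)-category
\[
S\longmapsto\Fun^*(\X,\Sh(S))
\]
of functors preserving small colimits and finite limits. If \(B\) is a class of points of \(\X\), closed under equivalence, then \(\Pt(\X,B)\) is the full condensed subcategory of those functors all of whose stalks lie in \(B\). The cores are denoted by \(\pt(\X)\) and \(\pt(\X,B)\). Note that the same descriptions hold with any condensed anima in place of \(S\).
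\end{definition}

\begin{example}\label{cg}
Let \(C\) be a compactly generated presentable \(\infty\)-category. For an \(\infty\)-topos \(\Y\), the tensor product \(\Y\otimes C\) is the \(\infty\)-category of left exact functors \((C^\omega)^{\op}\to\Y\), and inverse images act by composition. Hence
\[
\Sh(-;C)=\Sh(-)\otimes C\simeq\Pt(\Fun(C^\omega,\An)).
\]
We set \(\mathsf U=\Sh(-)^\simeq\) and \(\mathsf Q=\Sh(-;\Cat)^\simeq\).
\end{example}

\begin{example}\label{alex}
Let \(A\) be a small \(\infty\)-category, and put \(h^a=A(a,-)\). We define
\[
E_A=\Pt\bigl(\Fun(A,\An),\{\mathrm{ev}_a\}_{a\in A}\bigr),\qquad \ul A=E_A^\simeq .
\]
A functor out of \(\Fun(A,\An)\) that preserves colimits is determined by its restriction to the \(h^a\), and left exactness can be checked on stalks. Thus \(E_A(S)\) is the \(\infty\)-category of functors \(A^{\op}\to\Sh(S)\) whose stalks are representable presheaves. Functors \(A\to A'\) act by left Kan extension.

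If \(A=P\) is a poset, such a functor takes its values in open subsets of \(S\). It follows that \(\ul P(S)\) is the set of continuous maps \(S\to P\), where the open subsets of \(P\) are the upward closed ones. For finite posets we simply write \(P\) for \(\ul P\); this is compatible with finite products. The poset \([1]\) gives the Sierpi\'nski space \(\Si\).
\end{example}

\section{Sheaves on finite posets}

\begin{sub}
Let \(P\) be a finite poset, \(S\) a profinite set and \(\pi\colon S\times P\to S\) the projection. The identity of \(P\) gives a tautological functor \(\Fun(P,\An)\to\Sh(P)\). Since \(\Fun(P,\Sh(S))=\Sh(S)\otimes\Fun(P,\An)\), taking its product with \(\pi^*\) defines a functor
\[
g^*\colon\Fun(P,\Sh(S))\longrightarrow\Sh(S\times P)
\]
which preserves colimits. It is natural in \(S\) and \(P\). In particular \(i_p^*g^*=\mathrm{ev}_p\), where \(i_p\colon S\to S\times P\) is the section given by \(p\in P\). Passing to limits, we may replace \(S\) by any condensed anima.

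We will prove that \(g^*\) is an equivalence. The condensed set \(P\) is in general not quasi-separated, so the \v Cech nerve of a profinite cover is not profinite. We avoid such covers by contracting along the real interval.
\end{sub}

\begin{lemma}\label{interval}
Let \(G\) be a sheaf on \(I\). If \(G\) is constant, then \(\Gamma(I,G)\to G_t\) is invertible for all \(t\). If \(G\) is constant on \([\delta,1]\) for every \(\delta>0\), then \(\Gamma(I,G)\to G_0\) is invertible.
\end{lemma}
\begin{proof}
The first assertion says that a compact interval has trivial shape. For the second, sections over compact subsets satisfy
\[
\Gamma(I,G)\simeq\Gamma([0,\delta],G)\times_{G_\delta}\Gamma([\delta,1],G),
\qquad G_0\simeq\colim_{\delta\to0}\Gamma([0,\delta],G)
\]
by \cite[\S7.3.4]{HTT}. The first assertion shows that the fiber product is \(\Gamma([0,\delta],G)\).
\end{proof}

\begin{proposition}\label{least}
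Suppose that \(P\) has a least element \(0\). For \(G\in\Sh(S)\) and \(F\in\Sh(S\times P)\), restriction along \(i=i_0\) is an equivalence
\[
\Map(\pi^*G,F)\xrightarrow{\ \simeq\ }\Map(G,i^*F).
\]
\end{proposition}
\begin{proof}
Put \(Y=S\times P\), and let \(q\colon Y\times I\to Y\) be the projection. We have \(\Sh(Y\times I)=\lim_{T\to Y}\Sh(T\times I)\). By proper base change \cite[7.3.1.18]{HTT}, the direct images along the maps \(T\times I\to T\) commute with pullback in \(T\). They thus assemble into a right adjoint \(q_*\) of \(q^*\) \cite[4.7.4.18]{HA}, with
\[
(q_*H)_y=\Gamma(I,H|_{\{y\}\times I}).
\]
Define \(h\colon Y\times I\to Y\) by \(h(s,p,t)=(s,p)\) for \(t>0\), and \(h(s,p,0)=(s,0)\). This map is continuous, because the only open subset of \(P\) that contains \(0\) is \(P\). Restricting the counit of \(q_*\) to the two ends of \(I\), we get natural maps
\[
\pi^*i^*F\longleftarrow q_*h^*F\longrightarrow F.
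\]
For each point \(y\), the map \(h\) is constant on \(\{y\}\times[\delta,1]\). By Lemma~\ref{interval}, the left-hand map is invertible on stalks, hence invertible. We obtain a natural transformation \(\varepsilon\colon\pi^*i^*\to\mathrm{id}\).

The same lemma shows that \(\varepsilon_F\) is invertible at \(y\) as soon as \(h^*F\) is constant on \(\{y\}\times I\). This is so if \(y\) lies in \(S\times\{0\}\), and also if \(F\) is of the form \(\pi^*G\). Therefore \(i^*\varepsilon\) and \(\varepsilon\pi^*\) are invertible.

Now consider the map \(\Map(G,i^*F)\to\Map(\pi^*G,F)\) given by \(u\mapsto\varepsilon_F\circ\pi^*u\), and identify \(i^*\pi^*\) with the identity. Its two composites with the map of the statement are postcomposition with \(i^*\varepsilon_F\) and precomposition with \(\varepsilon_{\pi^*G}\). Both are invertible.
\end{proof}

\begin{theorem}\label{thm:poset}
For every condensed anima \(Z\) and every finite poset \(P\), the functor
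\[
g^*\colon\Fun(P,\Sh(Z))\longrightarrow\Sh(Z\times P)
\]
is an equivalence.
\end{theorem}
\begin{proof}
Both sides take colimits in \(Z\) to limits, so we may assume that \(Z=S\) is profinite. For \(p\in P\), let \(U_p=\{p'\mid p'\ge p\}\). For \(G\in\Sh(S)\), let \(G\boxtimes h^p\) be the diagram with value \(G\) on \(U_p\) and with the empty sheaf elsewhere. It corepresents \(H\mapsto\Map(G,H(p))\), and these diagrams generate \(\Fun(P,\Sh(S))\) under colimits.

On a profinite set \(T\to S\times P\), the sheaf \(g^*(G\boxtimes h^p)\) is the product of \(G|_T\) with the open preimage \(T_p\) of \(U_p\). This open set is the filtered union of its clopen subsets \(V\subset T\), both as a sheaf on \(T\) and as a condensed set. Since \(S\times U_p=\colim_T T_p\), we get
\[
\Map(g^*(G\boxtimes h^p),F)\simeq\lim_T\lim_{V\subset T_p}\Map(G|_V,F|_V)
\simeq\Map_{\Sh(S\times U_p)}(\pi^*G,F|_{S\times U_p}).
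\]
By Proposition~\ref{least}, applied to \(U_p\), restriction along \(i_p\) identifies this anima with \(\Map(G,i_p^*F)\). The functors \(i_p^*\) are jointly conservative, since they see all stalks, and \(i_p^*g^*=\mathrm{ev}_p\). We conclude by \ref{recognition}.
\end{proof}

\section{Directed univalence}

\begin{definition}\label{def:dua}
Let \(\mathcal T\) be an \(\infty\)-category with finite products, and let \(\iota\) be a functor from finite posets to \(\mathcal T\) that preserves finite products. A presheaf of \(\infty\)-categories \(E\) on \(\mathcal T\) is \emph{directed univalent} if there are equivalences
\[
\Map(P,E(T))\simeq E(T\times\iota P)^\simeq,
\]
natural in \(T\) and \(P\), which give the identity when \(P\) is a point.
\end{definition}

\begin{theorem}[directed univalence]\label{thm:dua}
Let \(\X\) be any \(\infty\)-topos, \(B\) any class of points, and \(E=\Pt(\X,B)\). There are natural equivalences
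\[
\Fun(P,E(Z))\simeq E(Z\times P)
\]
for condensed anima \(Z\) and finite posets \(P\). In particular \(E\) is directed univalent, and its Rezk nerve is the simplicial condensed anima \([n]\mapsto\pt(\X,B)^{[n]}\).
\end{theorem}
\begin{proof}
Limits and colimits of diagrams are computed pointwise. Hence Theorem~\ref{thm:poset} gives
\[
\Fun(P,\Fun^*(\X,\Sh(Z)))\simeq\Fun^*(\X,\Fun(P,\Sh(Z)))\simeq\Fun^*(\X,\Sh(Z\times P)).
\]
The stalk at \((z,p)\) on the right is the stalk at \(z\) of the value at \(p\) on the left. The conditions imposed by \(B\) therefore correspond.
\end{proof}

\begin{sub}
Call a map of condensed anima \emph{\'etale} if its pullback to each profinite set \(S\) lies in the image of the embedding of Lemma~\ref{total}(1). By that lemma, \'etale maps with target \(Z\) form the \(\infty\)-category \(\Sh(Z)\). There is thus a universal \'etale map \(\mathsf U_\bullet\to\mathsf U\), which is univalent in the ordinary sense. Let \(\mathsf U_\bullet^0\) and \(\mathsf U_\bullet^1\) be its two pullbacks to \(\mathsf U\times\mathsf U\).

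Similarly, let \(\mathrm{Mor}(\mathsf Q)\) classify triples \((A,B,f)\), where \(f\colon A\to B\) is any morphism of sheaves of \(\infty\)-categories. This is the counterpart of the morphism classifier of \cite{CN}.
\end{sub}

\begin{corollary}\label{cor:universes}
There are equivalences
\[
\mathsf U^{\Si}\simeq\ul{\mathrm{Hom}}_{\mathsf U\times\mathsf U}(\mathsf U_\bullet^0,\mathsf U_\bullet^1)
\qquad\text{and}\qquad
\mathsf Q^{\Si}\simeq\mathrm{Mor}(\mathsf Q)
\]
over \(\mathsf U\times\mathsf U\) and \(\mathsf Q\times\mathsf Q\), respectively.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:dua} to Example~\ref{cg}, with \(P=[1]\). By Lemma~\ref{total}(1), the value of the internal Hom at \(S\) is \(\Map([1],\Sh(S))\).
\end{proof}

\section{Automatic functoriality}

\begin{sub}
Directed univalence turns a map of cores into a functor. We also need to know that this procedure, applied to the core of a functor, gives the functor back. Let \(N\) be the Rezk nerve, and let \(\Sq(A)\) be the bisimplicial anima
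\[
\Sq(A)_{m,n}=\Map([m]\times[n],A).
\]
The next lemma is a special case of a known result on \((\infty,2)\)-categories \cite{Ab}. We include a short proof.
\end{sub}

\begin{lemma}\label{squares}
The functor \(\Sq\) from \(\infty\)-categories to bisimplicial anima is fully faithful.
\end{lemma}
\begin{proof}
Let \(L\) be the left adjoint of \(N\); it preserves finite products \cite{Rezk}. The left adjoint of \(\Sq\) applies \(L\) to the diagonal. Put \(D_n=\Map([n]\times[n],A)\). The counit \(LD\to A\) is induced by the diagonals \([n]\to[n]\times[n]\), and the first projections give a section of it. It remains to see that the endomorphism of \(D\) induced by \((x,y)\mapsto(x,x)\) becomes equivalent to the identity of \(LD\).

For \(t\colon[n]\to[1]\), define endomorphisms of the poset \([n]\times[n]\) by
\[
u_t(x,y)=\begin{cases}(x,y)&t(x)=0,\\(x,\max(x,y))&t(x)=1,\end{cases}
\qquad
v_t(x,y)=\begin{cases}(x,x)&t(x)=0,\\(x,\max(x,y))&t(x)=1.\end{cases}
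\]
They are natural in \(([n],t)\in\Delta_{/[1]}\), because the maps of \(\Delta\) preserve binary maxima. They thus define two maps \(D\times\Delta^1\to D\). These homotopies start at the identity and at our endomorphism, respectively, and they have the same end. Both are constant on vertices, since a constant square stays constant under precomposition. Every object of \(LD\) comes from a vertex of \(D\), so the two homotopies become invertible natural transformations after applying \(L\).
\end{proof}

\begin{proposition}\label{formal}
In the setting of Definition~\ref{def:dua}, let \(E\) and \(E'\) be directed univalent. Then taking cores is an equivalence \(\Map(E,E')\to\Map(E^\simeq,E'^\simeq)\).
\end{proposition}
\begin{proof}
For a presheaf \(Z\) on \(\mathcal T\), put \((\Sing Z)(T)_n=Z(T\times\iota[n])\). By assumption \(\Sing(E^\simeq)\simeq NE\), and likewise for \(E'\). Since \(N\) is fully faithful, \(\Sing\) defines a map
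\[
\sigma\colon\Map(E^\simeq,E'^\simeq)\to\Map(E,E').
\]
Evaluation in degree \(0\) shows that \(\sigma\) is a section of the map of the statement. Applying the assumption twice, we also find
\[
\Map([m],E(T\times\iota[n]))\simeq E(T\times\iota([m]\times[n]))^\simeq\simeq\Map([m]\times[n],E(T)),
\]
that is, \(\Sing(NE)\simeq\Sq(E)\). Hence \(\varphi\mapsto\Sing(N\varphi)\) defines a map
\[
\tau\colon\Map(E,E')\to\Map(\Sq E,\Sq E').
\]
Let \(r_1,r_2\colon\Map(\Sq E,\Sq E')\to\Map(E,E')\) be the restrictions to \(n=0\) and to \(m=0\). By construction, \(r_1\tau\) is the identity and \(r_2\tau\) is \(\varphi\mapsto\sigma(\varphi^\simeq)\). But \(r_1\) and \(r_2\) are both retractions of the map induced by \(\Sq\), which is an equivalence by Lemma~\ref{squares}. They are therefore homotopic, and \(\sigma\) is a two-sided inverse.
\end{proof}

\begin{theorem}\label{thm:auto}
Let \(E=\Pt(\X,B)\) and \(E'=\Pt(\Y,B')\), for arbitrary \(\infty\)-topoi and classes of points. Every map of condensed anima \(E^\simeq\to E'^\simeq\) extends to a condensed functor \(E\to E'\), uniquely up to a contractible space of choices. Moreover, restriction to the core is an equivalence of \(\infty\)-categories
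\[
\Nat(E,\Sh)\simeq\Sh(E^\simeq).
\]
\end{theorem}
\begin{proof}
Let \(\mathcal T\subset\Cond\) be the full subcategory of the objects \(S\times P\). Right Kan extension from \(\Prof\) to \(\mathcal T\) is fully faithful and commutes with cores. The first assertion thus follows from Theorem~\ref{thm:dua} and Proposition~\ref{formal}. For the second, take \(E'=\Fun([n],\Sh)=\Sh(-;\Fun([n],\An))\). This shows that restriction induces an equivalence on \(\Map([n],-)\) for all \(n\).
\end{proof}

\begin{sub}
The functors obtained in this way are also continuous. For left ultrafunctors between ordinary categories, this is proved in \cite{Ultra}.
\end{sub}

\begin{proposition}\label{finitary}
A condensed functor \(F\colon\Pt(\X)\to\Pt(\Y)\) preserves, over each profinite set, the colimits indexed by directed posets of cardinality less than \(\kappa\). In the pyknotic case it preserves all small filtered colimits.
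\end{proposition}
\begin{proof}
The second assertion follows from the first by \cite[\S5.3.1]{HTT}. Filtered colimits of points are computed objectwise and are detected on stalks. We may thus replace \(\Pt(\Y)\) by \(\Sh\), and consider only diagrams over the one-point set.

A directed poset \(\Lambda\) receives a cofinal map from the poset \(D\) of its finite subsets, so we consider diagrams indexed by \(D\). Such a diagram is an object of \(\Fun^*(\X,\Fun(D,\An))\). We may therefore assume that \(\X=\Fun(D,\An)\) and that the diagram is \(d\mapsto\mathrm{ev}_d\).

For \(a\subset\Lambda\), put \(M_a=\colim_{d\subset a}\mathrm{ev}_d\). Let \(S=2^\Lambda\) be the profinite set of subsets of \(\Lambda\), and let \(U_d=\{a\mid d\subset a\}\). The functor \(d\mapsto U_d\) defines an object \(M\) of \(\Pt(\X)(S)\) whose stalk at \(a\) is \(M_a\). Over \(U_d\), inclusions of open sets give maps \(M_d\to M\to M_\Lambda\), where the outer terms are constant families. Applying \(F\), we get maps of sheaves on \(U_d\)
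\[
F(M_d)\longrightarrow F(M)\longrightarrow F(M_\Lambda)
\]
whose outer terms and composite are constant. The second map is invertible at the point \(\Lambda\in S\).

We must show that \(\colim F(M_d)\to F(M_\Lambda)\) is invertible. It suffices to solve every lifting problem from \(S^{n-1}\to *\) to this map, for \(n\ge0\), where \(S^{n-1}\) is the sphere. Since the sphere is compact, such a problem comes from a lifting problem against \(F(M_d)\to F(M_\Lambda)\) for some \(d\). It thus gives a lifting problem against \(F(M)\to F(M_\Lambda)\) in \(\Sh(U_d)\). The sheaf of its solutions is a finite limit, so its formation commutes with stalks. Its stalk at \(\Lambda\) is contractible. Hence it has a section over some neighborhood \(U_{d'}\) of \(\Lambda\), with \(d'\supset d\). The germ of this section at the point \(d'\in U_{d'}\) solves the problem in \(F(M_{d'})\), and so in the colimit.
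\end{proof}

\begin{sub}
Here is an application outside condensed mathematics. Fix a commutative ring \(k\). A \emph{coefficient system} is a functor \(C\) from commutative \(k\)-algebras to presentable \(\infty\)-categories and left adjoints, which preserves finite products and filtered colimits, and whose values are compactly generated. Examples are given by modules, by derived \(\infty\)-categories and by commutative algebras.
\end{sub}

\begin{corollary}\label{cor:rings}
Let \(C\) and \(C'\) be coefficient systems. Every natural transformation \(C(R)^\simeq\to C'(R)^\simeq\) extends, uniquely up to a contractible space of choices, to a natural transformation \(C(R)\to C'(R)\). The resulting functors preserve filtered colimits.
\end{corollary}
\begin{proof}
We work in the pyknotic case. Let \(R^S\) be the ring of locally constant functions \(S\to R\). There is an equivalence \(C(R^S)\simeq\Sh(S)\otimes C(R)\), natural in \(R\) and \(S\). Indeed, on finite sets both sides are right Kan extended from the point, and by \ref{profinite} both are left Kan extended from finite sets.

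Define \(\iota P=\colim_{S\to P}\Spec k^S\) in large presheaves on affine \(k\)-schemes. Since \(S\mapsto\Spec k^S\) preserves finite products, so does \(\iota\). Extend \(C\) to presheaves by limits. Then
\[
C(\Spec R\times\iota P)\simeq\lim_{S\to P}\bigl(\Sh(S)\otimes C(R)\bigr).
\]
The natural functor from \(\Fun(P,C(R))=\Fun(P,\An)\otimes C(R)\) to this limit is an equivalence, by Theorem~\ref{thm:poset} and the description of the tensor product in Example~\ref{cg}. Passing to limits in \(\Spec R\), we see that \(C\) is directed univalent, and so is \(C'\). Proposition~\ref{formal} gives the first assertion. For the second, restrict to the rings \(R^S\), with \(R\) fixed, and apply Proposition~\ref{finitary}.
\end{proof}

\section{The embedding of \texorpdfstring{\(\infty\)}{infinity}-categories}

\begin{sub}
Let \(A\) be a small \(\infty\)-category. There is a tautological functor
\[
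e\colon\Fun(A,\An)\longrightarrow\Sh(\ul A),\qquad e(H)(M)=M(H).
\]
It preserves small colimits and finite limits, and the stalk of \(e(H)\) at \(a\in\ul A(*)=A^\simeq\) is \(H(a)\).
\end{sub}

\begin{proposition}\label{sheavesA}
The functor \(e\) is an equivalence.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:auto} and Lemma~\ref{total}, we may regard \(\Sh(\ul A)\) as a full subcategory of \(\Fun(\int E_A,\An)\). Then \(e(h^a)\) is the functor \((S,M)\mapsto\Gamma(S,M(h^a))\), which is corepresented by the object \((*,\mathrm{ev}_a)\). The Yoneda lemma shows that evaluation at the identity of \(a\) is an equivalence \(\Map(e(h^a),F)\simeq F_a\). Stalks are jointly conservative and \(e(H)_a=H(a)\), so \ref{recognition} applies.
\end{proof}

\begin{definition}
A condensed anima \(Z\) is \emph{Alexandrov} if it satisfies the following conditions.
\begin{enumerate}
\item The anima \(Z(*)\) is small and \(\Sh(Z)\) is an \(\infty\)-topos.
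\item The stalk functors \(z^*\colon\Sh(Z)\to\An\), for \(z\in Z(*)\), preserve small limits.
\item The tautological map \(Z\to\pt(\Sh(Z),\{z^*\}_{z\in Z(*)})\) is an equivalence.
\end{enumerate}
The first condition concerns size only; it holds for every light condensed anima with small values. The second is the analogue of asking that arbitrary intersections of open sets be open. The third says that \(Z\) is determined by its points and its sheaves, as a \(T_0\)-space is determined by its points and its open sets.
\end{definition}

\begin{theorem}\label{thm:cat}
The functor \(A\mapsto\ul A\) is an equivalence from \(\Cat\) onto the full subcategory of Alexandrov condensed anima.
\end{theorem}
\begin{proof}
By Proposition~\ref{sheavesA}, the anima \(\Map(\ul A,\ul B)=E_B(\ul A)^\simeq\) consists of those functors \(\Fun(B,\An)\to\Fun(A,\An)\) that preserve colimits and whose composite with each \(\mathrm{ev}_a\) is an evaluation functor. Such functors are automatically left exact. They correspond to the functors \(A\to\Fun(B^{\op},\An)\) with representable values, and the map from \(\Map(A,B)\) is composition with the Yoneda embedding. This proves full faithfulness.

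Proposition~\ref{sheavesA} also shows that \(\ul A\) is Alexandrov. Conversely, let \(Z\) be Alexandrov. Each stalk functor preserves limits and colimits, so it is corepresented by an object \(h^z\) such that \(\Map(h^z,-)\) preserves colimits. These functors are jointly conservative. Let \(A^{\op}\subset\Sh(Z)\) be the full subcategory of the \(h^z\). Then \(\Sh(Z)\simeq\Fun(A,\An)\) by \cite[5.1.6.11]{HTT}, and the stalk functors become the evaluations. The third condition now reads \(Z\simeq\ul A\).
\end{proof}

\begin{proposition}\label{lex}
The functor \(A\mapsto\ul A\) preserves finite limits, and \(\ul{\Fun([1],A)}\simeq\ul A^{\Si}\).
\end{proposition}
\begin{proof}
The terminal object is clearly preserved. Let \(A=B\times_DC\). Left Kan extensions give a functor
\[
\Fun(A^{\op},\Sh(S))\to\Fun(B^{\op},\Sh(S))\times_{\Fun(D^{\op},\Sh(S))}\Fun(C^{\op},\Sh(S)).
\]
Its right adjoint sends a compatible triple \((M_B,M_D,M_C)\) to the functor
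\[
(b,d,c)\longmapsto M_B(b)\times_{M_D(d)}M_C(c).
\]
Since this is a finite limit, both adjoints commute with stalks. When \(S\) is a point, they restrict to inverse equivalences between representable presheaves and triples of representable presheaves. Checking the unit and counit on stalks, we get \(E_A(S)\simeq E_B(S)\times_{E_D(S)}E_C(S)\).

The same argument applies to the functor
\[
\Fun(\Fun([1],A)^{\op},\Sh(S))\to\Fun([1],\Fun(A^{\op},\Sh(S)))
\]
given by left Kan extension along source and target. Its right adjoint sends \(M_0\to M_1\) to \((a_0\to a_1)\mapsto M_0(a_0)\times_{M_1(a_0)}M_1(a_1)\). Thus \(E_{\Fun([1],A)}\simeq\Fun([1],E_A)\), whose core is \(\ul A^{\Si}\) by Theorem~\ref{thm:dua}.
\end{proof}

\begin{corollary}\label{cor:fibrations}
Let \(A\) be a small \(\infty\)-category.
\begin{enumerate}
\item The embedding identifies small left fibrations over \(A\) with \'etale maps to \(\ul A\).
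\item The \(\infty\)-category of small coCartesian fibrations over \(A\), with functors preserving coCartesian edges, is equivalent to \(\Sh(\ul A;\Cat)\). Its Rezk nerve is \([n]\mapsto\Map(\ul A\times[n],\mathsf Q)\).
\end{enumerate}
\end{corollary}
\begin{proof}
If \(B\to A\) is the left fibration classified by \(H\), then \(\Fun(B,\An)\simeq\Fun(A,\An)_{/H}\). A point of this slice over \(S\) is a point \(M\) of \(\Fun(A,\An)\) together with a global section of \(M(H)\) \cite[\S6.3.5]{HTT}. Its stalks are evaluations exactly when those of \(M\) are. Hence \(\ul B\to\ul A\) is the \'etale map given by \(e(H)\), and the first assertion follows from Proposition~\ref{sheavesA}.

That proposition and Example~\ref{cg} also give \(\Sh(\ul A;\Cat)\simeq\Fun(A,\Cat)\). The second assertion follows by straightening and Theorem~\ref{thm:dua}.
\end{proof}

\section{Reconstruction of \texorpdfstring{\(\infty\)}{infinity}-topoi from directed univalence}\label{sec:topoi}

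\begin{sub}
We now work in the pyknotic case. A \emph{site with finite covers} is a small \(\infty\)-category \(C\) with a Grothendieck pretopology whose covering families \(\{c_i\to c\}\) are finite. Pullbacks are only required to exist along the members of covering families. We fix such a site, and put \(\X=\Sh(C)\).

The trivial pretopology gives all presheaf \(\infty\)-topoi. Every locally coherent \(\infty\)-topos has the same hypercompletion as some \(\Sh(C)\) \cite[\S A.3]{SAG}, hence the same Postnikov completion and the same points over profinite sets. Smooth schemes of finite type over a field, with the Nisnevich topology, form another example.

We will compute \(\Sh(\pt(\X))\). By Theorem~\ref{thm:auto}, its objects are functors on families of points of \(\X\). The plan is to extend such a functor to \(C\) by right Kan extension, and to find the stalks of the resulting sheaf by means of injective resolutions.
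\end{sub}

\begin{sub}
Let \(\mathcal L(S)\) be the \(\infty\)-category of functors \(C\to\Sh(S)\) that preserve pullbacks along members of covering families. It is presentable, and its filtered colimits are computed objectwise. Composition with inverse and direct images gives adjunctions between these \(\infty\)-categories.

Let \(\K^+=\int\mathcal L\). Its objects are pairs \((S,M)\), and a map \((S,M)\to(T,M')\) consists of a map \(f\colon T\to S\) and a map \(f^*M\to M'\). It has small colimits \cite[\S4.3.1]{HTT}, given by
\[
\colim(S_\alpha,M_\alpha)=(\lim S_\alpha,\ \colim p_\alpha^*M_\alpha).
\]
Call a functor \(C\to\An\) \emph{flat} if it is a filtered colimit of functors \(h^c=C(c,-)\). Let \(\K\subset\K^+\) consist of the pairs whose stalks are flat. These are the families of points of the \(\infty\)-topos of presheaves on \(C\). The full subcategory \(\K_0=\int\Pt(\X)\) of \(\K\) consists of the pairs such that \(\coprod_iM(c_i)\to M(c)\) is an effective epimorphism for every covering family.

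To a covering family \(\{c_i\to c\}_{i\in\Lambda}\) we attach the map
\[
j\colon\bigl(\{0,1\},(h^c,\varnothing)\bigr)\longrightarrow\bigl(\Lambda\sqcup\{1\},((h^{c_i})_{i},\varnothing)\bigr)
\]
of \(\K^+\), in which \(\Lambda\) lies over \(0\) and \(\varnothing\) is the initial object of \(\mathcal L(*)\). Let \(J\) be the set of these maps. An object \(W\) is \emph{injective} if \(\Map(j,W)\) is surjective on components for all \(j\in J\). A \emph{cellular map} is a transfinite composite of pushouts of elements of \(J\).
\end{sub}

\begin{lemma}\label{cells}
The domains of the maps in \(J\) are compact. The subcategory \(\K\) is closed in \(\K^+\) under filtered colimits and under pushouts along elements of \(J\). Its injective objects are exactly those of \(\K_0\), which is thus closed under filtered colimits.
\end{lemma}
\begin{proof}
A map from the domain of \(j\) to \((S,M)\) is a clopen subset \(U\subset S\) together with a section of \(M(c)\) over \(U\). Compactness follows from \eqref{continuity}. An extension along \(j\) is a clopen partition \(U=\coprod U_i\) together with lifts of the section to \(M(c_i)\) over \(U_i\). Since \(U\) is profinite, such an extension exists exactly when the section lifts locally to \(\coprod M(c_i)\). This identifies the injective objects of \(\K\).

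The stalks of a colimit in \(\K^+\) are colimits of stalks in \(\mathcal L(*)\). Filtered colimits of flat functors are flat, so it remains to consider the pushout of \(h^c\to h^{c_i}\) along a map \(h^c\to M\) with \(M\) flat. Write \(M=\colim h^{c_\alpha}\), with the \(c_\alpha\) over \(c\). By the definition of \(\mathcal L(*)\), this pushout is
\begin{equation}\label{pushout}
\colim_\alpha h^{c_\alpha\times_cc_i},
\end{equation}
which is flat.
\end{proof}

\begin{lemma}\label{hypercover}
A semisimplicial anima whose matching maps are all surjective on components has a contractible colimit.
\end{lemma}
\begin{proof}
Choose a Reedy fibrant model \(Y\) in simplicial sets. Its matching maps are Kan fibrations that are surjective on components, so they are surjective in each degree \(q\). Every boundary of a simplex in the semisimplicial set \(Y_{\bullet,q}\) therefore has a filler. It follows that \(Y_{\bullet,q}\) is a retract of its cone, hence contractible. The colimit of \(Y\) is the homotopy colimit over \(q\) of these contractible anima.
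\end{proof}

\begin{proposition}\label{ran}
Let \(\Phi\colon\K_0\to\An\) preserve filtered colimits and take \(n\)-truncated values. Then its right Kan extension \(R\Phi\) to \(\K\) has small values and preserves filtered colimits.
\end{proposition}
\begin{proof}
Let \(D\) be a directed poset and \(W\colon D\to\K\) a diagram. For any diagram \(V\colon D\to\K^+\), we write \(V_\infty\) for its colimit, and we let \(\beta\) range over \(D\cup\{\infty\}\).

We apply the small object argument in \(\Fun(D,\K^+)\) to the left Kan extensions of the elements of \(J\) along the objects of \(D\). Each value and the colimit of such an extension is either an element of \(J\) or an identity. Every diagram \(V\) therefore has a map \(V\to V'\) such that all the maps \(V_\beta\to V'_\beta\) are cellular and all the \(V'_\beta\) are injective. For \(\beta=\infty\), injectivity follows from compactness.

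We build a semicosimplicial diagram \(V^\bullet\) under \(W\) by induction \cite[\S A.2.9]{HTT}. Let \(L^k\) be its \(k\)-th latching object, computed under \(W\), so that \(L^0=W\). Choose \(L^k\to V^k\) as in the preceding paragraph. The map \(W\to L^k\) is a finite composite of pushouts of the maps \(L^l\to V^l\) with \(l<k\). Hence \(W_\beta\to V^k_\beta\) is cellular, and \(V^k_\beta\) lies in \(\K_0\) by Lemma~\ref{cells}.

Let \(Y\) be an object of \(\K_0\) under \(W_\beta\). The matching maps of the semisimplicial anima \(\Map_{W_\beta/}(V_\beta^\bullet,Y)\) are given by restriction along \(L^k_\beta\to V^k_\beta\). They are surjective on components because \(Y\) is injective. By Lemma~\ref{hypercover} and Quillen's Theorem~A, the functor \(V^\bullet_\beta\colon\Delta_{\mathrm{inj}}\to(\K_0)_{W_\beta/}\) is initial. The canonical map
\[
R\Phi(W_\beta)\longrightarrow\lim_{[k]\in\Delta_{\mathrm{inj}}}\Phi(V_\beta^k)
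\]
is therefore invertible for all \(\beta\). In particular \(R\Phi\) has small values. Since \(\Phi\) is \(n\)-truncated, the limit may be taken over \(k\le n+2\). It is then a finite limit, and commutes with filtered colimits. As \(\Phi(V^k_\infty)=\colim_{\beta\in D}\Phi(V^k_\beta)\), we get \(R\Phi(W_\infty)=\colim_{\beta\in D}R\Phi(W_\beta)\).
\end{proof}

\begin{sub}
We also need Deligne's completeness theorem. His argument only uses pullbacks of covers, and we recall it in that generality.
\end{sub}

\begin{lemma}\label{deligne}
A map between truncated objects of \(\X\) is invertible if it is invertible at all points.
\end{lemma}
\begin{proof}
By descending induction over the iterated diagonals, it suffices to treat a monomorphism \(H\to H'\). Suppose that some section of \(H'\) over \(c\) does not lie in \(H\). Let \(\Sigma\) be the sieve of maps \(c'\to c\) over which it does. A map that is covered by elements of \(\Sigma\) belongs to \(\Sigma\).

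Call a flat functor \(M\) with an element \(x\in M(c)\) \emph{good} if \(x\) is not in the image of \(M(c')\) for any \(c'\to c\) in \(\Sigma\). The pair \((h^c,\mathrm{id})\) is good, and filtered colimits of good pairs are good. Let \((M,x)\) be good, let \(\{b_i\to b\}\) be a covering family, and let \(y\in M(b)\). Write \(M=\colim h^{c_\alpha}\), with the \(c_\alpha\) over both \(c\) and \(b\). We claim that one of the pushouts \(\colim h^{c_\alpha\times_bb_i}\) of \eqref{pushout} is good. Otherwise, since the family is finite, there is an \(\alpha\) such that all the maps \(c_\alpha\times_bb_i\to c\) lie in \(\Sigma\). Then \(c_\alpha\to c\) lies in \(\Sigma\), which contradicts the goodness of \((M,x)\).

In such a pushout, \(y\) lifts to \(b_i\). By transfinite iteration we reach a good pair \((M,x)\) in which every element lifts along every covering family. Then \(M\) is a point of \(\X\), and the germ of our section at \(x\) does not lie in the stalk of \(H\).
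\end{proof}

\begin{theorem}\label{thm:topos}
Let \(\X\) be the \(\infty\)-topos of sheaves on a site with finite covers. The tautological functor \(e\colon\X\to\Sh(\pt(\X))\) induces an equivalence
\[
\X^{\post}\simeq\Sh(\pt(\X)).
\]
\end{theorem}
\begin{proof}
Put \(Z=\pt(\X)\). Each \(\Sh(S)\) is Postnikov complete, and inverse images commute with truncation. Hence \(\Sh(Z)=\lim_n\Sh(Z)_{\le n}\), and \(e\) commutes with truncation. It suffices to prove that \(e\colon\X_{\le n}\to\Sh(Z)_{\le n}\) is an equivalence for every \(n\). This functor is conservative by Lemma~\ref{deligne}. We will show that it has a right adjoint with invertible counit.

Let \(F\in\Sh(Z)_{\le n}\). By Theorem~\ref{thm:auto}, it is a condensed functor \(\Pt(\X)\to\Sh\). The associated functor \(\widetilde F\colon\K_0\to\An\) has \(n\)-truncated values. It preserves filtered colimits, by Proposition~\ref{finitary} and \eqref{continuity}.

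For \(c\in C\), write \(e(c)\) for the image under \(e\) of the sheaf associated with \(c\). The corresponding functor on \(\K_0\) is
\[
(S,M)\longmapsto\Gamma(S,M(c))=\Map_{\K}((*,h^c),(S,M)).
\]
Lemma~\ref{total} and the formula for right Kan extensions therefore give, naturally in \(c\),
\[
\Map(e(c),F)\simeq R\widetilde F(*,h^c).
\]
These anima are small and \(n\)-truncated. Since \(e\) preserves colimits, they form a sheaf \(e_*F\) on \(C\), and \(e_*\) is right adjoint to \(e\).

Let \(M\) be a point of \(\X\). It is the filtered colimit of the \(h^c\) over the maps \(h^c\to M\). On the stalk at \(M\), the counit \(ee_*F\to F\) evaluates a map \(e(c)\to F\) at the given element of \(M(c)\). It is thus the canonical map
\[
\colim_{h^c\to M}R\widetilde F(*,h^c)\longrightarrow R\widetilde F(*,M)=F(M),
\]
which is invertible by Proposition~\ref{ran}.
\end{proof}

\begin{corollary}\label{cor:topoi}
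Let \(\X\) be as in Theorem~\ref{thm:topos}, and let \(\Y\) be any \(\infty\)-topos. For every \(n\ge0\) there is a natural equivalence
\[
\Map_{\Cond}(\pt(\X)\times[n],\pt(\Y))\simeq\Map([n],\Fun^*(\Y,\X^{\post})).
\]
In particular, each of the following embeds fully faithfully into condensed anima:
\begin{enumerate}
\item the Postnikov completions of \(\infty\)-topoi of sheaves on sites with finite covers, and so those of all locally coherent \(\infty\)-topoi, with geometric morphisms;
\item ordinary coherent topoi, with all geometric morphisms and their invertible transformations;
\item compactly generated presentable \(\infty\)-categories, with the functors that preserve filtered colimits, by \(C\mapsto\Sh(-;C)^\simeq\).
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:dua}, the left-hand side is \(\Map([n],\Fun^*(\Y,\Sh(\pt\X)))\), and Theorem~\ref{thm:topos} applies. The first embedding follows because \(\pt(\X^{\post})\simeq\pt(\X)\), by the universal property of Postnikov completion \cite[\S A.7.2]{SAG}.

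An ordinary coherent topos has a site with finite limits and finite covers, whose \(\infty\)-topos is \(1\)-localic. Geometric morphisms to a \(1\)-localic \(\infty\)-topos depend only on the \(0\)-truncated objects of the source \cite[\S6.4.5]{HTT}, which Postnikov completion does not change. This gives the second embedding.

For the third, take \(\X=\Fun(C^\omega,\An)\), which is Postnikov complete, and \(\Y=\Fun(D^\omega,\An)\). By Example~\ref{cg} we have \(\Fun^*(\Y,\X)\simeq\Fun(C^\omega,D)\). This is the \(\infty\)-category of functors \(C\to D\) that preserve filtered colimits.
\end{proof}

\begin{remark}
The Postnikov completion in Theorem~\ref{thm:topos} cannot be avoided, since \(\X\) and \(\X^{\post}\) have the same points over profinite sets. Some condition on the covers is needed as well. If \(\mu\) is a non-principal ultrafilter, the subspace \(\mathbb N\cup\{\mu\}\) of \(\beta\mathbb N\) is Hausdorff and not discrete, but all its compact subsets are finite. Its \(\infty\)-topos therefore has the same condensed anima of points as that of a discrete set. By contrast, directed univalence and automatic functoriality (Theorems~\ref{thm:dua} and~\ref{thm:auto}) hold for every \(\infty\)-topos.
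\end{remark}

\end{document}
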